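\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\BigO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Divergence over fractals for the Schr\"odinger equation: the endpoint and the reach of periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\R^3$, the best known counterexamples to $\Haus^\alpha$-a.e.\ convergence of Schr\"odinger solutions require regularity $s<(9-2\alpha)/8$. For $2\le\alpha<5/2$ we show that divergence persists at $s=(9-2\alpha)/8$, even with extra logarithmic smoothness, on a set of infinite $\Haus^\alpha$-measure. We also prove, in every dimension and for every $\alpha$, that the exponents of Eceizabarrena and Ponce-Vanegas cannot be improved by any datum which is periodic in some directions and of Knapp type in the others. The critical exponent for general data is not determined here.
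\end{abstract}

\section{Introduction}

Let $e(z)=e^{2\pi iz}$, and write
\[
S_tf(x)=\int_{\R^n}\hat f(\xi)\,e(x\cdot\xi-t\abs{\xi}^2)\,d\xi
\]
for the solution of $\partial_tu=\frac{i}{2\pi}\Delta u$ with datum $f$. Carleson \cite{Carleson} asked for which $s$ every $f\in H^s(\R^n)$ satisfies $S_tf\to f$ almost everywhere as $t\to0$. The threshold is $n/(2(n+1))$, by the work of Carleson and Dahlberg--Kenig \cite{DK} for $n=1$, and of Bourgain \cite{Bourgain2016}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} for $n\ge2$. Convergence holds at the threshold itself when $n=1$, and recent preprints \cite{OpenAI} establish the same for $n\ge2$.

The fractal version of the question, which goes back to Sj\"ogren and Sj\"olin \cite{SS}, replaces Lebesgue measure by the Hausdorff measure $\Haus^\alpha$. Call the corresponding threshold $s_c(\alpha)$. It equals $(n-\alpha)/2$ for $\alpha\le n/2$ \cite{BBCR}. For larger $\alpha$, Du and Zhang \cite{DZ} obtained $s_c(\alpha)\le\frac{n}{2(n+1)}(n+1-\alpha)$. In the other direction, Luc\`a and Ponce-Vanegas \cite{LPV} extended a result of Luc\`a and Rogers \cite{LR} and showed that
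\begin{equation}\label{eq:LPV}
s_c(\alpha)\ge\frac{n}{2(n+1)}+\frac{n-1}{2(n+1)}(n-\alpha),\qquad n/2<\alpha\le n.
\end{equation}
Eceizabarrena and Ponce-Vanegas \cite{EPV}, building on \cite{DKWZ,Du}, improved \eqref{eq:LPV} for $n\ge4$. For $n=3$ it remains the best lower bound, and reads $s_c(\alpha)\ge(9-2\alpha)/8$. See \cite{Harris} for the relation with the Fourier decay of measures.

These constructions use exponential sums with essentially constant coefficients, and they produce divergence only strictly below the stated exponent. On tori, a better arithmetic choice of frequencies was recently found to raise the exponent \cite{GT,CGZ}. We investigate what the choice of coefficients can achieve in $\R^n$. First, it does give a gain in dimension three.

\begin{theorem}\label{thm:main}
Let $n=3$, $2\le\alpha<5/2$, $s=(9-2\alpha)/8$ and $0\le\theta<1$. There is a function $f$ with
\begin{equation}\label{eq:reg}
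\int_{\R^3}\abs{\hat f(\xi)}^2(1+\abs{\xi})^{2s}\log^\theta(2+\abs{\xi})\,d\xi<\infty
\end{equation}
such that
\begin{equation}\label{eq:div}
\limsup_{t\to0^+}\abs{S_tf(x)}=\infty
\end{equation}
on a set of infinite $\Haus^\alpha$-measure.
\end{theorem}

The solution we construct is continuous for $t>0$, and $f$ is smooth near the points in question, so \eqref{eq:div} is unambiguous. For these $\alpha$, then, either \eqref{eq:LPV} is not sharp or convergence fails at the critical exponent, in contrast with the Lebesgue case. To our knowledge this is the first divergence result that reaches one of the exponents of \cite{LPV,EPV} with $n/2<\alpha<n$.

Our second result says that no choice of coefficients gains a power, in any dimension. We call $\mu$ an \emph{$\alpha$-dimensional measure} if it is supported in the unit ball and $\mu(B_r)\le r^\alpha$ for all balls.

\begin{definition}\label{def:periodic}
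Let $1\le j\le n$ and write $\xi=(\xi',\xi'')\in\R^j\times\R^{n-j}$. A function $f\in L^2(\R^n)$ is \emph{$j$-periodic at frequency $R$} if, for some $D\ge R^{1/2}$ and some $\abs{\eta}\le R$, the support of $\hat f$ lies in
\[
\{\xi\mid \xi'\in D\Z^j+[-1,1]^j,\ \ \abs{\xi'}\lesssim R,\ \ \abs{\xi''-\eta}\lesssim R^{1/2}\}.
\]
\end{definition}

Apart from its support, $\hat f$ is arbitrary. The building blocks of \cite{Bourgain2016,LPV} have this form with $j=n-1$, and ours have it with $j=1$. Set
\[
a_j=\frac{n+j(n-\alpha)}{2(j+2)},\qquad
b_j=\frac{(j+1)(n+1-\alpha)}{2(j+2)},
\]
\[
c_1=\frac38+\frac{n-\alpha}{4},\qquad
c_j=\frac12+\frac{j-1}{2j}(n-\alpha)\quad(j\ge2).
\]

\begin{theorem}\label{thm:upper}
Let $0<\alpha\le n$ and $s>\min\{a_j,b_j,c_j\}$. If $\mu$ is $\alpha$-dimensional and $f$ is $j$-periodic at frequency $R\ge2$, then
\begin{equation}\label{eq:max}
\int\sup_{0<t<1/R}\abs{S_tf}^2\,d\mu\lesssim R^{2s}\norm{f}_2^2.
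\end{equation}
\end{theorem}

For $2\le j<n$ the numbers $a_j,b_j,c_j$ are the exponents $s_{3,m},s_{4,m},s_{5,m}$ of \cite{EPV}, with $m=n-1-j$. For $\alpha>n/2$, the lower bound proved there is $\max_j\min\{a_j,b_j,c_j\}$. Thus a better counterexample would have to leave the class of Definition~\ref{def:periodic}. When $n=3$ we have $c_1=(9-2\alpha)/8$, and Section~\ref{sec:lower} shows that \eqref{eq:max} fails at $s=c_1$ by a factor $(\log R)^{1-\eps}$ if $2\le\alpha<5/2$.

These results fall short of the main open question, which is the value of $s_c(\alpha)$. Theorem~\ref{thm:main} does not change the power in \eqref{eq:LPV}, and we cannot remove the periodicity from Theorem~\ref{thm:upper}.

The proof of Theorem~\ref{thm:main} starts from the observation that, when $n=3$, the exponent \eqref{eq:LPV} is also attained by a datum with one periodic direction, using only a small fraction of its peaks. The freedom to choose among the peaks lets us align additional frequencies, one prime at a time. The gain at each prime comes from the maximum of a random trigonometric polynomial, as in Salem--Zygmund \cite{SZ}. Logarithmic gains of a related kind appear in Cairo's counterexample \cite{Cairo} to the Mizohata--Takeuchi conjecture. For that conjecture number fields even yield a power loss \cite{CGKOZZ}; we did not find an analogue here. The way we assemble the counterexample from single scales follows \cite{LPV}. Theorem~\ref{thm:upper} combines the Bourgain--Demeter theorem \cite{BD} with Bourgain's major arc decomposition \cite{Bourgain1993}.

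\subsection*{Notations}

\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on $n$, $\alpha$, $s$ and $\eps$, but not on $R$, $M$ or $N$.
\item $\T=\R/\Z$, and $p$ denotes a prime.
\item $\varphi\in\mathcal{S}(\R)$ is fixed, with $\hat\varphi\ge0$ supported in $(-1,1)$ and $\varphi(0)=1$.
\item $\limsup_kF_k=\bigcap_{K}\bigcup_{k\ge K}F_k$.
\end{itemize}

\section{Preliminaries}

We use the Galilean identity
\begin{equation}\label{eq:gal}
S_t[e(\xi\,\cdot)\varphi](x)=e(x\xi-t\xi^2)\,S_t\varphi(x-2t\xi).
\end{equation}
Since $\hat\varphi\ge0$, we can fix $0<c\ll1$ such that
\begin{equation}\label{eq:c}
\re\big(e(\vartheta)S_t\varphi(x)\big)\ge\tfrac12\qquad\text{if }\abs{x},\abs{t},\abs{\vartheta}\le 4c.
\end{equation}
Repeated integration by parts gives, for every $A\ge1$,
\begin{equation}\label{eq:decay}
\abs{S_t\varphi(x)}\lesssim_A\abs{x}^{-A}\qquad\text{if }\abs{x}\ge\max\{1,4\abs{t}\}.
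\end{equation}

For a function $g$ on $\Z/q\Z$ define
\[
G_g(\tau,b)=\sum_{m\bmod q}g(m)\,e\Big(\frac{bm-\tau m^2}{q}\Big),\qquad\norm{g}^2=\sum_{m\bmod q}\abs{g(m)}^2.
\]
If $q=P^2$ and $g$ is the indicator function of the multiples of $P$, then $\abs{G_g(\tau,0)}^2=P\norm{g}^2$ for all $\tau$. This is the coherence behind the usual examples, and the next lemma improves on it.

\begin{lemma}\label{lem:arith}
Let $\eps>0$. For all large $y$ there are an integer $P\le4^y$ and a function $g\ne0$ on $\Z/P^2\Z$ such that
\[
\max_{b\in\Z}\abs{G_g(\tau,b)}^2\gtrsim y^{1-\eps}P\norm{g}^2\qquad\text{for every }\tau\in\Z.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/4$, which we may assume small, and let $p$ be large in terms of $\delta$. Take independent complex Gaussians $z_0,\dots,z_{p-1}$ with density $\pi^{-1}e^{-\abs{z}^2}$. For fixed $\tau$, the variables
\[
Z_{\tau,\beta}=p^{-1/2}\sum_{r=0}^{p-1}z_r\,e\Big(\frac{\beta r}{p}-\frac{\tau r^2}{p^2}\Big),\qquad\beta\bmod p,
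\]
arise from the $z_r$ by a unitary map, so they are independent with the same density. Each satisfies $\re Z_{\tau,\beta}\ge\sqrt{(1-\delta)\log p}$ with probability at least $p^{-1+\delta/2}$. The probability that this fails for all $\beta$ is at most $\exp(-p^{\delta/2})$, and there are only $p^2$ residues $\tau$. We can therefore fix the $z_r$ so that
\[
\max_\beta\re Z_{\tau,\beta}\ge(1-\delta)\sqrt{\log p}\qquad\text{for all }\tau,
\]
and also $\sum_r\abs{z_r}^2\le(1+\delta/2)p$ and $\abs{z_0}\le\log p$.

Let $u=(\log p)/p$. For $0\le m<p^2$ set
\[
g_p(m)=\mathbf{1}_{p\mid m}+\sqrt{u}\,z_m\mathbf{1}_{m<p}.
\]
Then $G_{g_p}(\tau,p\beta)=p+\sqrt{\log p}\,Z_{\tau,\beta}$ and $\norm{g_p}^2\le p(1+(1+\delta)u)$. Hence, for every $\tau$ and every $p\ge p_0(\delta)$,
\[
\frac{\max_b\abs{G_{g_p}(\tau,b)}^2}{p\norm{g_p}^2}\ge\frac{(1+(1-\delta)u)^2}{1+(1+\delta)u}\ge e^{(1-4\delta)u}.
\]

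Now let $P=\prod_{p_0\le p\le y}p$, so that $P\le4^y$, and let $g(m)=\prod_pg_p(m\bmod p^2)$. Write $P^{-2}\equiv\sum_pv_p\,p^{-2}\pmod 1$, where $v_p$ is coprime to $p$. By the Chinese remainder theorem,
\[
G_g(\tau,b)=\prod_pG_{g_p}(v_p\tau,v_pb),\qquad\norm{g}^2=\prod_p\norm{g_p}^2,
\]
and the residues $v_pb\bmod p^2$ can be prescribed independently. We conclude with Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+\BigO(1)$.
\end{proof}

The remaining facts are needed only for Theorem~\ref{thm:upper}. Consider
\begin{equation}\label{eq:F}
F(x,t)=\sum_{m\in\Z^j,\ \abs{m}\le N}a_m\,e(m\cdot x-\abs{m}^2t),\qquad(x,t)\in\T^j\times\T.
\end{equation}
Bourgain and Demeter \cite{BD} proved that
\begin{equation}\label{eq:BD}
\norm{F}_{L^{2(j+2)/j}(\T^{j+1})}\lesssim N^\eps\norm{a}_2.
\end{equation}
Fix a smooth even $\psi$, non-increasing on $[0,\infty)$, with $\mathbf{1}_{[-1,1]}\le\psi\le\mathbf{1}_{[-2,2]}$. Weyl's inequality, in the form of \cite[Lemma~3.18]{Bourgain1993}, states that if $(a,q)=1$, $q\le N$ and $\abs{t-a/q}\le1/(qN)$, then
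\begin{equation}\label{eq:Weyl}
\Big|\sum_{m\in\Z}\psi(m/N)\,e(mx-m^2t)\Big|\lesssim\frac{N}{\sqrt{q(1+N^2\abs{t-a/q})}}.
\end{equation}

Finally, suppose that a measure $\nu$ on $\T^d$ gives mass at most $A$ to every box with sides $1/N_1,\dots,1/N_d$. Let $\mathcal{B}\subset\Z^d$ be any box with sides $\BigO(N_1),\dots,\BigO(N_d)$, and let $1\le r<\infty$. Convolution with a bump adapted to these boxes shows that trigonometric polynomials $\Phi$ with frequencies in $\mathcal{B}$ satisfy
\begin{equation}\label{eq:Bern}
\int\abs{\Phi}^r\,d\nu\lesssim AN_1\cdots N_d\norm{\Phi}_{L^r(\T^d)}^r.
\end{equation}
The dual of the case $r=2$ is the large sieve inequality
\begin{equation}\label{eq:sieve}
\sum_{k\in\mathcal{B}}\abs{\widehat{h\nu}(k)}^2\lesssim AN_1\cdots N_d\norm{h}_{L^2(\nu)}^2.
\end{equation}

\section{The main lower bound}\label{sec:lower}

Until Section~\ref{sec:upper}, $n=3$, $2\le\alpha<5/2$ and $s=(9-2\alpha)/8$. Fix $0<\eps<1$. Let $R$ be large and $3\le M\le\log R$. We apply Lemma~\ref{lem:arith} with $y=\frac{5-2\alpha}{20}\log R$, which gives
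\begin{equation}\label{eq:P}
P\le R^{(5-2\alpha)/10}\le R^{1/10}.
\end{equation}
For each $\tau\in\Z$ let $\beta_\tau$ be a value of $b$ at which the maximum in that lemma is attained. Define
\[
D=R^{3/4}/P,\qquad H=\lfloor R^{1/4}/P\rfloor,\qquad B=MR^{(\alpha-2)/2}.
\]
By \eqref{eq:P} we have $1/D\le R^{-(\alpha-1)/2}$, so we can choose an integer multiple $\delta$ of $1/D$ with
\[
\tfrac12R^{-(\alpha-1)/2}\le\delta\le R^{-(\alpha-1)/2}.
\]
The datum is $f_R(x)=h_1(x_1)h_2(x_2)h_3(x_3)$, where
\begin{align*}
h_1(x_1)&=e(Rx_1)\varphi(R^{1/2}x_1),\\
h_2(x_2)&=\varphi(x_2)\sum_{0\le m<HP^2}g(m)\,e(Dmx_2),\\
h_3(x_3)&=\varphi(x_3)\sum_{0\le k<R^{1/2}/B}e(Bkx_3).
\end{align*}
Since $DHP^2\le R$, its frequencies satisfy $R/2\le\abs{\xi}\le3R$.

Let $F_{R,M}$ be the union, over $\tau,l,k\in\Z$, of the closed boxes
\begin{equation}\label{eq:boxes}
\Big|x_1-\frac{2\tau}{R^{1/2}}\Big|\le\frac{c}{R^{1/2}},\quad
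\Big|x_2-\frac{\beta_\tau}{DP^2}-l\delta\Big|\le\frac{c}{R},\quad
\Big|x_3-\frac kB\Big|\le\frac{c}{R^{1/2}},
\end{equation}
and let $\mathcal{Q}=[c/2,c]\times[0,c]^2$.

\begin{theorem}\label{thm:lower}
For every $x\in F_{R,M}\cap\mathcal{Q}$ there is $t\in[c/(8R),c/R]$ such that
\[
\frac{\abs{S_tf_R(x)}^2}{\norm{f_R}_2^2}\gtrsim\frac{R^{2s}(\log R)^{1-\eps}}{M}.
\]
\end{theorem}

\begin{proof}
Let $x$ lie in the box \eqref{eq:boxes} and take $t=\tau R^{-3/2}$. Then $\abs{x_1-2Rt}\le cR^{-1/2}$, which places $t$ in the stated interval. We estimate the three factors of $S_tf_R(x)$.

For the first, \eqref{eq:gal} and scaling give
\begin{equation}\label{eq:h1}
\abs{S_th_1(x_1)}=\abs{S_{Rt}\varphi(R^{1/2}(x_1-2Rt))}.
\end{equation}
This is at least $1/2$ by \eqref{eq:c}, so $\abs{S_th_1(x_1)}^2\gtrsim R^{1/2}\norm{h_1}_2^2$.

For the third, the term with index $k'$ is $e(Bk'x_3-tB^2k'^2)S_t\varphi(x_3-2tBk')$. Its phase is within $2c$ of an integer, so its real part is at least $1/2$. The terms of $h_3$ are orthogonal because $B>2$. Therefore $\abs{S_th_3(x_3)}^2\gtrsim(R^{1/2}/B)\norm{h_3}_2^2$.

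For the second, write $x_2=\beta_\tau/(DP^2)+l\delta+v$ with $\abs{v}\le c/R$. Since $D\delta\in\Z$ and $tD^2=\tau/P^2$,
\[
S_th_2(x_2)=\sum_{0\le m<HP^2}g(m)\,e\Big(\frac{\beta_\tau m-\tau m^2}{P^2}\Big)w(m),
\]
where $w(m)=e(Dmv)S_t\varphi(x_2-2tDm)$. By \eqref{eq:c}, $\re w\ge1/2$. Moreover $\abs{w'}\lesssim D/R$, so $w$ varies by $\BigO(1/H)$ over a period of length $P^2$. Summing period by period,
\[
S_th_2(x_2)=G_g(\tau,\beta_\tau)\sum_{0\le i<H}w(iP^2)+\BigO\Big(\sum_{m\bmod P^2}\abs{g(m)}\Big).
\]
The error is $\BigO(P\norm{g})$. By Lemma~\ref{lem:arith} the main term has modulus $\gtrsim Hy^{(1-\eps)/2}P^{1/2}\norm{g}$, and it dominates because $H\gg P^{1/2}$ by \eqref{eq:P}. As $\norm{h_2}_2^2\simeq H\norm{g}^2$, we obtain
\[
\frac{\abs{S_th_2(x_2)}^2}{\norm{h_2}_2^2}\gtrsim HPy^{1-\eps}\simeq R^{1/4}(\log R)^{1-\eps}.
\]
It remains to multiply the three bounds and to note that $R^{5/4}/B=R^{2s}/M$.
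\end{proof}

\section{Construction of the examples}

Given $\theta<1$, take $0<\eps<1-\theta$. For $k\ge k_0\gg1$ let
\[
R_k=2^{2^k},\qquad M_k=k,\qquad F_k=F_{R_k,M_k},\qquad\lambda_k^2=k^{-1}R_k^{2s}(\log R_k)^{1-\eps},
\]
and define
\begin{equation}\label{eq:f}
f=\sum_{k\ge k_0}\phi_k,\qquad\phi_k=\frac{k}{\lambda_k}\,\frac{f_{R_k}}{\norm{f_{R_k}}_2}.
\end{equation}
The summands have disjoint Fourier supports. The integral in \eqref{eq:reg} is therefore $\lesssim\sum_kk^3\,2^{k(\theta-1+\eps)}$, which is finite.

\begin{theorem}\label{thm:example}
For $f$ as in \eqref{eq:f}, the function $S_tf(x)$ is continuous for $t>0$, the datum $f$ is smooth on $\{x_1\ne0\}$, and \eqref{eq:div} holds at every point of $\mathcal{Q}\cap\limsup_kF_k$.
\end{theorem}

\begin{proof}
We bound the factors $S_th_2$ and $S_th_3$ by the $L^1$ norms of their Fourier transforms, and use \eqref{eq:h1}. This gives
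\[
\abs{S_t\phi_i(x)}\lesssim R_i^{2}\,\abs{S_{R_it}\varphi(R_i^{1/2}(x_1-2R_it))}.
\]
Thus, by \eqref{eq:decay}, for any fixed $\kappa>0$ and $A\ge 1$ and all large $i$,
\begin{equation}\label{eq:far}
\abs{S_t\phi_i(x)}\lesssim_{\kappa,A}R_i^{-A}\qquad\text{if }\abs{x_1-2R_it}\ge\max\{\kappa,R_it\}.
\end{equation}
The same holds for derivatives of $S_t\phi_i$. Hence $\sum_iS_t\phi_i$ converges locally uniformly for $t>0$, and at $t=0$ it converges with all derivatives on $\{x_1\neq0\}$.

Let $x\in\mathcal{Q}\cap F_k$, and let $t$ be the time given by Theorem~\ref{thm:lower}. Then $\abs{S_t\phi_k(x)}\gtrsim k$. For $i\ne k$ the ratio $R_i/R_k$ is either below $1/100$ or above $100$. Since $x_1\in[c/2,c]$ and $R_kt\in[c/8,c]$, the condition in \eqref{eq:far} holds with $\kappa=c/4$. Consequently
\[
\abs{S_tf(x)}\ge\abs{S_t\phi_k(x)}-\BigO(1),\qquad 0<t\le c/R_k.
\]
If $x$ belongs to infinitely many $F_k$, then \eqref{eq:div} follows.
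\end{proof}

\section{Size of the divergence set}

Inside each slab $\abs{x_1-2\tau R^{-1/2}}\le R^{-1/2}$, the set $F_{R,M}$ is periodic in $x_2$ and $x_3$. We can thus tile $\R^3$ by cells of dimensions $2R^{-1/2}\times\delta\times B^{-1}$, in each of which $F_{R,M}$ occupies the same proportion. Let $\rho_{R,M}$ be the multiple of $\mathbf{1}_{F_{R,M}}$ that has mean $1$ on every cell.

\begin{lemma}\label{lem:Frostman}
For every axis-parallel cube $U$ of side $r$,
\[
\int_U\rho_{R,M}\lesssim r^3+\frac{r^\alpha}{M}.
\]
\end{lemma}

\begin{proof}
Integrating first in $x_2$ and $x_3$, we find
\[
\int_U\rho_{R,M}\lesssim r\cdot\max\big\{r,\min\{\delta,rR\delta\}\big\}\cdot\max\Big\{r,\min\Big\{\frac1B,\frac{rR^{1/2}}{B}\Big\}\Big\}.
\]
We have $R^{-1}\le\delta\le R^{-1/2}\le B^{-1}$, and we treat each range of $r$ separately.
\begin{enumerate}
\item Scale $r\le R^{-1}$. The bound is $\simeq r^3R^{3-\alpha}/M\le r^\alpha/M$.
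\item Scale $R^{-1}\le r\le\delta$. The bound is $\simeq r^2R^{2-\alpha}/M\le r^\alpha/M$, since $\alpha\ge2$.
\item Scale $\delta\le r\le R^{-1/2}$. The bound is $r^3R^{(3-\alpha)/2}/M\le r^\alpha/M$.
\item Scale $R^{-1/2}\le r\le B^{-1}$. The bound is $r^2R^{(2-\alpha)/2}/M\le r^\alpha/M$, again since $\alpha\ge2$.
\item Scale $r\ge B^{-1}$. The bound is $r^3$.\qedhere
\end{enumerate}
\end{proof}

Taking $M$ to be a large constant, a fixed multiple of $\rho_{R,M}\mathbf{1}_{\mathcal{Q}}\,dx$ is an $\alpha$-dimensional measure of mass $\simeq1$. Together with Theorem~\ref{thm:lower}, this proves the logarithmic failure of \eqref{eq:max} stated in the introduction. For divergence we let $M$ grow. The following is a Cantor construction of the usual mass transference type; compare \cite{BV}.

\begin{theorem}\label{thm:measure}
$\Haus^\alpha(\mathcal{Q}\cap\limsup_kF_k)=\infty$.
\end{theorem}

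\begin{proof}
Write $\rho_k=\rho_{R_k,M_k}$. The diameters of the cells tend to zero with $k$. Hence, if $E$ is a finite union of boxes,
\begin{equation}\label{eq:equi}
\int_{E\cap U}\rho_k\longrightarrow\abs{E\cap U}\quad\text{uniformly over axis-parallel cubes }U,
\end{equation}
because only the cells meeting the boundary of $E\cap U$ contribute an error.

Fix $0<\gamma<1$ and put $r_0=\gamma^{1/(3-\alpha)}$. We choose $k_1<k_2<\cdots$ so that the functions $w_0=\mathbf{1}_{\mathcal{Q}}$ and $w_i=w_{i-1}\rho_{k_i}$ satisfy
\begin{gather}
\int_Uw_i\le(2-2^{-i})\gamma r^\alpha\quad\text{for all cubes $U$ of side }r\le r_0,\label{eq:ind1}\\
\Big|\int w_i-\abs{\mathcal{Q}}\Big|\le(1-2^{-i})\frac{\abs{\mathcal{Q}}}{2}.\label{eq:ind2}
\end{gather}
Both hold for $i=0$. Suppose that they hold for $i-1$, and note that $w_{i-1}$ is a multiple of the indicator function of a finite union of closed boxes. By Lemma~\ref{lem:Frostman},
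\[
\int_Uw_{i-1}\rho_k\lesssim\norm{w_{i-1}}_\infty\big(r^{3-\alpha}+k^{-1}\big)r^\alpha.
\]
So there is $r_i>0$ such that \eqref{eq:ind1} holds for $r\le r_i$ whenever $k_i$ is large. Once $r_i$ is fixed, \eqref{eq:equi} and the induction hypothesis give \eqref{eq:ind1} for $r_i\le r\le r_0$, as well as \eqref{eq:ind2}, if $k_i$ is large enough.

Let $\mu$ be a weak limit of a subsequence of $w_i\,dx$. It is supported in $\mathcal{Q}\cap\bigcap_iF_{k_i}$, has mass at least $\abs{\mathcal{Q}}/2$, and gives mass at most $2\gamma r^\alpha$ to open cubes of side $r\le r_0$. By the mass distribution principle, $\Haus^\alpha(\mathcal{Q}\cap\limsup_kF_k)\gtrsim1/\gamma$. Now let $\gamma\to0$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm:main}}

The function \eqref{eq:f} satisfies \eqref{eq:reg}. By Theorem~\ref{thm:example} its evolution is unbounded as $t\to0^+$ at every point of $\mathcal{Q}\cap\limsup_kF_k$. This set has infinite $\Haus^\alpha$-measure by Theorem~\ref{thm:measure}.\qed

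\section{The upper bound for periodic data}\label{sec:upper}

The exponents $a_j$ and $b_j$ will come from \eqref{eq:BD}, which sees only the total mass of a measure. To reach $c_j$ we need an estimate that also sees how the mass is distributed in time.

\begin{lemma}\label{lem:torus}
Let $\nu$ be a measure on $\T^j\times\T$ that gives mass $\lesssim1$ to each box of dimensions $N^{-1}\times\cdots\times N^{-1}\times N^{-2}$, and mass $\lesssim W$ to each set $\T^j\times J$ with $J$ an interval of length $1/N$. Then $F$ in \eqref{eq:F} satisfies
\[
\int\abs{F}^2\,d\nu\lesssim N^\eps\norm{a}_2^2\cdot
\begin{cases}
N^{3/2}W,&j=1,\\
N^jW^{2/j}+N^{j/2+1}W,&j\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $\Psi(m)=\prod_i\psi(m_i/N)$ and $K(x,t)=\sum_m\Psi(m)e(m\cdot x-\abs{m}^2t)$. For a kernel $K'$ and $\norm{h}_{L^2(\nu)}=1$, write
\[
\langle K'\rangle=\iint K'(z-z')\,h(z')\overline{h(z)}\,d\nu(z')\,d\nu(z).
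\]
Then $\langle K\rangle=\sum_m\Psi(m)\abs{\widehat{h\nu}(m,-\abs{m}^2)}^2\ge0$. Let $\Lambda<\infty$ be the supremum of $\langle K\rangle$ over $h$. By duality $\int\abs{F}^2d\nu\le\Lambda\norm{a}_2^2$, so we have to bound $\Lambda$. The total mass of $\nu$ is $\lesssim NW$, and hence $\norm{h}_{L^1(\nu)}^2\lesssim NW$.

Let $N_0$ be a power of two with $N/200<N_0\le N/100$. Put $\chi_1(t)=\psi(N^2t)$ and $\chi_V(t)=\psi(N^2t/V)-\psi(2N^2t/V)$ for $V=2,4,\dots$. For powers of two $Q,V\ge1$ with $QV\le N_0$, define on $\T$
\[
\omega_{Q,V}(t)=\sum_{Q\le q<2Q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\chi_V(t-a/q)\ge0.
\]
The arcs around different fractions are disjoint, so $\sum\omega_{Q,V}\le1$, and their total length is less than $1/2$. On the support of $1-\sum\omega_{Q,V}$, Dirichlet's theorem and \eqref{eq:Weyl} give $\abs{K}\lesssim N^{j/2}$. Therefore
\begin{equation}\label{eq:minor}
\big|\big\langle K\big(1-\textstyle\sum\omega_{Q,V}\big)\big\rangle\big|\lesssim N^{j/2+1}W.
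\end{equation}

Fix $\omega=\omega_{Q,V}$ and let $X=QV\le N$. The Ramanujan sum modulo $q$ at $l$ is bounded by $\gcd(q,l)$, and $\sum_{q<2Q}\gcd(q,l)$ is at most $2Q$ times the number of divisors of $l$. By the divisor bound,
\begin{equation}\label{eq:omega}
\hat\omega(0)\lesssim\frac{X^2}{N^2},\qquad
\abs{\hat\omega(l)}\lesssim N^\eps\frac{X}{N^2}\Big(1+\frac{\abs{l}}{N^2}\Big)^{-2}\quad(l\ne0).
\end{equation}
We estimate $\langle K\omega\rangle$ in two ways.

First, the Fourier coefficient of $K\omega$ at $(m,l)$ is $\Psi(m)\hat\omega(l+\abs{m}^2)$. We separate the terms with $l=-\abs{m}^2$. To the others we apply \eqref{eq:omega}, and then \eqref{eq:sieve} on boxes of dimensions $N\times\cdots\times N\times N^2$. This gives
\begin{equation}\label{eq:first}
\abs{\langle K\omega\rangle}\le\hat\omega(0)\Lambda+\BigO(N^{j+\eps}X).
\end{equation}

Second, \eqref{eq:Weyl} shows that $\abs{K\omega}\lesssim N^jX^{-j/2}\omega$. Let $\sigma$ be the projection of $\abs{h}\,d\nu$ to the time variable. Then
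\[
\abs{\langle K\omega\rangle}\lesssim N^jX^{-j/2}\sum_l\abs{\hat\omega(l)}\abs{\hat\sigma(l)}^2.
\]
The term $l=0$ of the sum is $\lesssim X^2W/N\le XW$. The projection of $\nu$ gives mass $\lesssim W$ to intervals of length $N^{-2}$, so by \eqref{eq:sieve} and \eqref{eq:omega} the other terms add up to $\BigO(N^\eps XW)$. Thus
\begin{equation}\label{eq:second}
\abs{\langle K\omega\rangle}\lesssim N^{j+\eps}WX^{1-j/2}.
\end{equation}

We sum \eqref{eq:minor} and the better of \eqref{eq:first} and \eqref{eq:second} over the $\BigO(\log^2N)$ pairs $(Q,V)$. Since $\sum\hat\omega_{Q,V}(0)\le1/2$, the terms containing $\Lambda$ can be absorbed, and
\[
\Lambda\lesssim N^{j+2\eps}\max_{1\le X\le N}\min\{X,WX^{1-j/2}\}+N^{j/2+1}W.
\]
The minimum is at most $WN^{1/2}$ if $j=1$. If $j\ge2$ it is at most $X^{1-2/j}(WX^{1-j/2})^{2/j}=W^{2/j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
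We may assume that $R$ is large. Linearize the supremum by a measurable function $t(x)$. Let $\nu$ be $R^\alpha$ times the image of $\mu$ under $x\mapsto(Rx,R^2t(x))$. Then $\nu$ is supported in $B_R\times[0,R]$ and $\nu(B_r)\le r^\alpha$ for all balls in $\R^{n+1}$. Writing $S_tf(x)=R^{n/2}u(Rx,R^2t)$, our goal becomes
\begin{equation}\label{eq:goal}
\int\abs{u}^2\,d\nu\lesssim R^{\kappa+\eps}\norm{f}_2^2,\qquad\kappa=2\min\{a_j,b_j,c_j\}-(n-\alpha).
\end{equation}
The frequencies $\xi'$ of $u$ lie in $L^{-1}\Z^j+[-1/R,1/R]^j$ with $L=R/D\le R^{1/2}$. Replacing $L$ by an integer multiple, we may assume that $R^{1/2}/2\le L\le R^{1/2}$.

\medskip
\emph{Reduction to periodic solutions.} Write $\xi'=m/L+\zeta$ and $u=\int u_\zeta\,d\zeta$, where $\zeta\in[-1/R,1/R]^j$. By Galilean invariance, $\abs{u_\zeta}$ is the composition of a bounded shear with $\abs{v}$, for a function
\[
v(x,t)=\sum_{\abs{m}\lesssim L}e\Big(\frac{m\cdot x'}{L}-\frac{\abs{m}^2t}{L^2}\Big)S_th_m(x'').
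\]
Here $\hat h_m$ is supported in $\abs{\xi''}\lesssim R^{-1/2}$, and $\int\sum_m\norm{h_m}_2^2\,d\zeta=\norm{f}_2^2$. The shear preserves the properties of $\nu$ up to constants. By Minkowski's inequality and Cauchy--Schwarz in $\zeta$, it suffices to prove
\begin{equation}\label{eq:goal2}
\int\abs{v}^2\,d\nu\lesssim R^{\kappa+j+\eps}\sum_m\norm{h_m}_2^2.
\end{equation}

Tile $\R^{n-j}$ by cubes $I$ of side $R^{1/2}$ with centers $x_I$. On $I\times[0,R]$, expand $S_th_m(x'')$ in powers of the bounded variables $(x''-x_I)/R^{1/2}$ and $t/R$. The coefficient of order $(\gamma,k)$ is $h_m^{\gamma,k}(x_I)/(\gamma!\,k!)$, where $h_m^{\gamma,k}$ is obtained from $h_m$ by a Fourier multiplier bounded by $C^{\abs{\gamma}+k}$. The sampling inequality for band-limited functions gives
\[
\sum_I\abs{h_m^{\gamma,k}(x_I)}^2\lesssim C^{2(\abs{\gamma}+k)}R^{-(n-j)/2}\norm{h_m}_2^2.
\]
The series in $(\gamma,k)$ can thus be summed by the triangle inequality. Let $\nu_I$ be the projection to $(x',t)$ of $R^{-(n-j)/2}\,\nu|_{\{x''\in I\}}$; if $j=n$, take $\nu_I=\nu$. Then \eqref{eq:goal2} follows once we show, uniformly in $I$, that
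\begin{equation}\label{eq:goal3}
\int\abs{F(x'/L,t/L^2)}^2\,d\nu_I\lesssim R^{\kappa+j+\eps}\norm{a}_2^2
\end{equation}
for all $F$ as in \eqref{eq:F} with $N\simeq R^{1/2}$.

The measure $\nu_I$ is supported in a ball of radius $\BigO(R)$. It gives mass $\lesssim1$ to unit cubes, and mass $\lesssim W:=R^{(\alpha-n+j)/2}$ to cubes of side $R^{1/2}$. Its total mass $\mathfrak{m}$ satisfies
\begin{equation}\label{eq:mass}
\mathfrak{m}\lesssim\min\big\{R^{\alpha-(n-j)/2},\ R^{(j+1)/2}W\big\}.
\end{equation}
The support is covered by $\BigO(R^{j/2})$ period cells of dimensions $L\times\cdots\times L\times L^2$. On each of them $\nu_I$, viewed as a measure on $\T^{j+1}$, satisfies the hypotheses of Lemma~\ref{lem:torus}.

\medskip
\emph{The exponents $a_j$ and $b_j$.} Let $r=2(j+2)/j$. We apply \eqref{eq:Bern} and \eqref{eq:BD} in each period cell, and find that the integral of $\abs{F}^r$ against $\nu_I$ is $\lesssim R^{j+1+\eps}\norm{a}_2^r$. By H\"older's inequality, the left side of \eqref{eq:goal3} is
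\[
\lesssim\mathfrak{m}^{2/(j+2)}R^{j(j+1)/(j+2)+\eps}\norm{a}_2^2.
\]
The two bounds in \eqref{eq:mass} give \eqref{eq:goal3} with $\kappa$ replaced, respectively, by
\[
\frac{2\alpha-n}{j+2}=2a_j-(n-\alpha)\qquad\text{and}\qquad\frac{\alpha-n+j+1}{j+2}=2b_j-(n-\alpha).
\]

\medskip
\emph{The exponent $c_j$.} We apply Lemma~\ref{lem:torus} in each period cell. For $j=1$ the left side of \eqref{eq:goal3} is $\lesssim R^{1+\eps}R^{1/4}W\norm{a}_2^2$, and $R^{1/4}W=R^{2c_1-(n-\alpha)}$.

Let $j\ge2$. If $\alpha-n+j>j/2$, then $b_j\le c_j$ and we are already done. Otherwise $W\lesssim N^{j/2}$, so $N^{j/2+1}W\lesssim N^jW^{2/j}$. The left side of \eqref{eq:goal3} is then $\lesssim R^{j+\eps}W^{2/j}\norm{a}_2^2$, and $W^{2/j}=R^{2c_j-(n-\alpha)}$. This proves \eqref{eq:goal3}, and with it the theorem.
\end{proof}

\end{document}
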